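\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cont}{\mathcal C}
\newcommand{\surj}{\mathcal S}
\newcommand{\shad}{\mathcal T}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Generic Shadowing in One Dimension]{A Short Proof of Generic Shadowing in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meddaugh's theorem that shadowing is generic among the continuous maps, and among the continuous surjections, of a graphite. The only perturbation needed is precomposition with a map close to the identity.
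\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has the \emph{shadowing property} if every sequence which obeys its rule up to a small error at each step stays close to a true orbit. The property goes back to Anosov \cite{Anosov} and Bowen \cite{Bowen} and is one of the basic forms of stability in topological dynamics. It can be hard to verify for a particular map, so one often asks instead whether it is \emph{generic}, that is, whether it holds on a dense $G_\delta$ subset of the space $\cont(X)$ of continuous self-maps of a compact metric space $X$, or of the subspace $\surj(X)$ of surjections.

For homeomorphisms of manifolds, this problem was treated by Yano \cite{Yano}, Odani \cite{Odani}, and Pilyugin and Plamenevskaya \cite{PP}. For continuous maps, genericity was proved by Mizera on the arc and the circle \cite{Mizera}, by Ko\'scielniak, Mazur, Oprocha and Pilarczyk on compact manifolds \cite{KMOP}, by Brian, Meddaugh and Raines on dendrites \cite{BMR}, and by Ko\'scielniak, Mazur, Oprocha and Kubica on graphs, dendrites and certain chainable continua \cite{KMOK}. Meddaugh \cite{Meddaugh} introduced the \emph{graphoids}, which admit arbitrarily small retractions onto graphs, and called the locally connected ones \emph{graphites}. He proved that shadowing is generic in both $\cont(X)$ and $\surj(X)$ for every graphite $X$.

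The result for $\cont(X)$ has since been extended in two directions. Karasov\'a and Vejnar \cite{KV} proved it for each locally connected continuum on which the maps that are locally constant on a dense open set are dense in $\cont(X)$, a class which also contains spaces of higher dimension. Their argument uses convex metrics, Bing's partitioning theorem and, in dimension one, an extension theorem of Kuratowski and Dugundji. Meddaugh and Stephens \cite{MS} proved it for all graphoids by adapting the construction of \cite{Meddaugh}. In each of \cite{Meddaugh,KV,MS}, one chooses a special cover and then redefines the map inside each of its members, so that a small piece is stretched over targets in the members to which a pseudo-orbit might jump.

The purpose of this paper is to show that the special cover and the redefinition are both unnecessary. We choose the targets to suit the map: each edge of the approximating graph contains a short arc which the image of any edge either avoids or runs across. We then precompose the map with a collapse that expands part of this arc over its edge and sends everything else to the vertices. This proves both halves of Meddaugh's theorem, and it includes the extension to graphoids. Beyond elementary topology, it needs only Baire's theorem and, for surjections, the Hahn--Mazurkiewicz theorem.

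Several ingredients are borrowed. The Baire category scheme, the passage through a retraction, the use of nested arcs, and the use of space-filling paths to keep a map onto are all found in \cite{Meddaugh}, which builds on \cite{BMR}. Following a chain of intervals that cover one another is a classical technique \cite{BGMY}, and maps that are constant on open sets are central to \cite{KV}. What we add is the choice of arcs in Lemma \ref{arcs} and the observation that, after this choice, collapsing is enough.

Section \ref{Prelim} fixes terminology and selects the arcs. Section \ref{maps} treats continuous maps and Section \ref{surj} treats surjections. Section \ref{conc} records a by-product of the proof and a question.

\section{Preliminaries}\label{Prelim}

Throughout, $(X,d)$ is a compact metric space and all maps are continuous. With the metric $\rho(f,g)=\max_{x}d(f(x),g(x))$, the space $\cont(X)$ is complete, and so is its closed subspace $\surj(X)$.

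A sequence $\seq{x_n}_{n\in\omega}$ is a \emph{$\delta$-pseudo-orbit} of $f$ if $d(f(x_n),x_{n+1})<\delta$ for all $n$. It is \emph{$\epsilon$-shadowed} by $z$ under $f$ if $d(f^n(z),x_n)<\epsilon$ for all $n$. Write $\shad_\epsilon$ for the set of $f\in\cont(X)$ for which there is $\delta>0$ such that every $\delta$-pseudo-orbit of $f$ is $\epsilon$-shadowed under $f$ by some point, and write $\Int\shad_\epsilon$ for its interior in $\cont(X)$. The maps with \emph{shadowing} form the set $\shad(X)=\bigcap_{k\geq1}\shad_{1/k}$.

Arcs are nondegenerate, and $A^\circ$ denotes the arc $A$ without its endpoints. A \emph{graph} $G$ is a connected union of finitely many arcs, its \emph{edges}, any two of which meet only in common endpoints. These endpoints are the \emph{vertices}, and a \emph{cell} is an edge or a vertex. If $A$ is an arc in an edge, then $A^\circ$ is open in $G$. By subdividing, we can make the edges as small as we wish.

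The space $X$ is a \emph{graphoid} if for each $\eta>0$ there are a graph $G\subseteq X$ and a retraction $r:X\to G$ whose fibers have diameter less than $\eta$. Since $x$ and $r(x)$ lie in one fiber, such a retraction moves every point by less than $\eta$. In particular, $X$ is a Hausdorff limit of graphs and hence is connected. A \emph{graphite} is a locally connected graphoid.

We will use the following familiar fact.
\begin{equation}\label{pull}
\parbox{0.83\textwidth}{\emph{If $u$ maps an arc $I$ onto an arc $J$, then every subarc of $J$ is the image under $u$ of a subarc of $I$.}}
\end{equation}
To see this, identify $I$ and $J$ with intervals, choose preimages of the two endpoints of the given subarc as close together as possible, and apply the intermediate value theorem between them.

\begin{lemma}\label{arcs}
Let $G$ be a graph and $\psi:G\to G$ a map. For each edge $E$ there is an arc $L_E\subseteq E^\circ$ such that, whenever $\sigma$ is a cell and $\psi(\sigma)$ meets $L_E$, some arc in $\sigma$ is mapped by $\psi$ onto $L_E$.
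\end{lemma}

\begin{proof}
Call an arc $L\subseteq E^\circ$ \emph{good} for $\sigma$ if $\psi(\sigma)$ misses $L$ or $\psi$ maps some arc in $\sigma$ onto $L$. By \eqref{pull}, subarcs of good arcs are good. There are finitely many cells, so it suffices to show that every arc $L\subseteq E^\circ$ has a subarc which is good for a given $\sigma$.

If $L\not\subseteq\psi(\sigma)$, take a subarc missing the closed set $\psi(\sigma)$. Otherwise $\sigma$ is an edge, and its relatively open subset $\sigma\cap\psi^{-1}(L^\circ)$ is a union of countably many arcs. Their images cover the uncountable set $L^\circ$, so one of these images is not a point. That image is a good subarc of $L$.
\end{proof}

\section{Maps of Graphoids}\label{maps}

Our aim is to show that $\Int\shad_\epsilon$ is dense. We will replace a given map $f$ by $f\circ q$, where $q$ is a retraction onto a graph followed by a collapse. So that the same argument will serve for surjections, we work with an arbitrary map $\varphi:G\to X$ in place of $f|_G$.

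\begin{remark}\label{setup}
For the next two lemmas, fix $\eta>0$, a graph $G\subseteq X$ whose edges have diameter less than $\eta$, a retraction $r:X\to G$ moving every point by less than $\eta$, and a map $\varphi:G\to X$.

Apply Lemma \ref{arcs} to $\psi=r\circ\varphi$ to obtain the arcs $L_E$, and choose arcs $J_E\subseteq L_E^\circ$. Define $c:G\to G$ on each edge $E$ by mapping $J_E$ onto $E$ by an order-preserving homeomorphism and sending each of the two components of $E\setminus J_E$ to the vertex it contains. Put
\[q=c\circ r:X\to G\qquad\text{and}\qquad g=\varphi\circ q:X\to X.\]
Since $c$ and $q$ map each edge onto itself, $q$ maps $X$ onto $G$ and moves every point by less than $2\eta$. Note also that $r\circ g=\psi\circ q$, and that $c$ sends the two endpoints of $L_E$ to the two endpoints of $E$.
\end{remark}

The first lemma says that a small error either stays within an edge or is erased by $q$.

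\begin{lemma}\label{round}
There is $\delta>0$ such that, for all $y,y'\in X$ with $d(y,y')<\delta$,
\begin{enumerate}
\item[(a)] if $r(y)\in L_E$, then $q(y')\in E$, and
\item[(b)] if $r(y)$ lies in no $L_E^\circ$, then $q(y')=q(y)$, and this point is a vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
On the open set $W=X\setminus r^{-1}(\bigcup_E J_E)$, the values of $q$ lie in the finite set of vertices. So the sets $W\cap q^{-1}(v)$, for $v$ a vertex, are open, and together with the open sets $r^{-1}(L_E^\circ)$ they cover $X$. Let $\delta$ be a Lebesgue number of this cover. If $d(y,y')<\delta$, then either $r(y)$ and $r(y')$ lie in the same $L_E^\circ$, or $q(y)$ and $q(y')$ are the same vertex. Both claims follow, since $c(E)=E$ and $L_E$ meets no edge other than $E$.
\end{proof}

\begin{lemma}\label{trace}
If $\rho(h,g)<\delta$, then every $\delta$-pseudo-orbit of $g$ is $5\eta$-shadowed under $h$ by some point. Consequently, $g\in\Int\shad_{5\eta}$.
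\end{lemma}

\begin{proof}
Let $\seq{x_n}$ be a $\delta$-pseudo-orbit of $g$. We construct subsets $I_0\supseteq I_1\supseteq\cdots$ of $X$, each an arc or a point, such that
\begin{equation}\label{inv}
q(h^n(I_n))\text{ is a cell containing }q(x_n).
\end{equation}
Let $I_0$ be an edge containing $q(x_0)$; then $q(I_0)=I_0$. Given $I_n$, write $\sigma=q(h^n(I_n))$. The point $r(g(x_n))=\psi(q(x_n))$ belongs to $\psi(\sigma)$, and there are two cases.

\emph{Case 1: $r(g(x_n))\in L_E$ for some edge $E$.} By Lemma \ref{arcs}, $\psi$ maps some arc $A\subseteq\sigma$ onto $L_E$. In particular $\sigma$ and $I_n$ are arcs, and \eqref{pull} gives an arc $I_{n+1}\subseteq I_n$ with $q(h^n(I_{n+1}))=A$. Thus
\[r\big(g(h^n(I_{n+1}))\big)=\psi(A)=L_E.\]
For $z\in I_{n+1}$, apply Lemma \ref{round} with $y=g(h^n(z))$ and $y'=h^{n+1}(z)$. By (a), the connected set $q(h^{n+1}(I_{n+1}))$ lies in $E$. By (b), applied when $r(y)$ is an endpoint of $L_E$, it contains both endpoints of $E$. So it equals $E$. Finally, $q(x_{n+1})\in E$ by (a) with $y=g(x_n)$ and $y'=x_{n+1}$.

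\emph{Case 2: $r(g(x_n))$ lies in no $L_E$.} Choose $z\in I_n$ with $q(h^n(z))=q(x_n)$, and let $I_{n+1}=\{z\}$. Since $g$ factors through $q$, we have $g(h^n(z))=g(x_n)$. So both $h^{n+1}(z)$ and $x_{n+1}$ are within $\delta$ of $g(x_n)$, and by (b), $q$ sends them to the same vertex.

This establishes \eqref{inv} for all $n$. By compactness there is $z\in\bigcap_n I_n$. For each $n$, the points $q(h^n(z))$ and $q(x_n)$ lie in one cell, so
\[d(h^n(z),x_n)<2\eta+\eta+2\eta=5\eta.\]
For the last claim, note that if $\rho(h,g)<\delta/2$, then each $\delta/2$-pseudo-orbit of $h$ is a $\delta$-pseudo-orbit of $g$, and so $h\in\shad_{5\eta}$.
\end{proof}

\begin{theorem}\label{main}
If $X$ is a graphoid, in particular if $X$ is a graphite, then shadowing is generic in $\cont(X)$.
\end{theorem}

\begin{proof}
Let $f\in\cont(X)$ and $\epsilon,\alpha>0$. Choose $0<\eta<\epsilon/5$ so that $d(x,y)<2\eta$ implies $d(f(x),f(y))<\alpha$. Take $G$ and $r$ as in Remark \ref{setup}, and let $\varphi=f|_G$. Then $g=f\circ q$ satisfies $\rho(f,g)<\alpha$, and $g\in\Int\shad_\epsilon$ by Lemma \ref{trace}. Hence $\Int\shad_\epsilon$ is dense. By Baire's theorem, $\bigcap_{k\geq1}\Int\shad_{1/k}$ is a dense $G_\delta$ subset of $\cont(X)$, and it is contained in $\shad(X)$.
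\end{proof}

\section{Surjections of Graphites}\label{surj}

For surjections we only have to choose $\varphi$ differently. Local connectedness enters through the Hahn--Mazurkiewicz theorem, which states that every locally connected continuum is a continuous image of $[0,1]$ (Theorem 8.14 of \cite{Nadler}).

\begin{lemma}\label{fill}
Let $X$ be a locally connected continuum and $\beta>0$. For all sufficiently small $\eta>0$, every graph $G\subseteq X$ which meets each open ball of radius $\eta$ admits a surjection $s:G\to X$ moving every point by less than $\beta$.
\end{lemma}

\begin{proof}
Cutting a path that fills $X$ into short pieces, we cover $X$ by sets $P_1,\ldots,P_m$ of diameter less than $\beta/2$, each the image of a path. Discard sets until the cover is minimal. Then each $P_i$ contains the nonempty open set $X\setminus\bigcup_{j\neq i}P_j$. So for small $\eta$, each $P_i$ contains a ball of radius $\eta$ and therefore meets $G$.

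Subdivide $G$ into edges of diameter less than $\beta/2$. On each edge $E$, let $s$ fix the endpoints and run along $E$, making a round trip through the whole of each $P_i$ that meets $E$. Then $s$ is continuous and onto. For $x\in E$, the point $s(x)$ lies in $E$ or in some $P_i$ meeting $E$, so $d(s(x),x)<\beta$.
\end{proof}

\begin{theorem}\label{surjections}
If $X$ is a graphite, then shadowing is generic in $\surj(X)$.
\end{theorem}

\begin{proof}
Let $f\in\surj(X)$ and $\epsilon,\alpha>0$. Choose $\beta>0$ so that $d(x,y)<2\beta$ implies $d(f(x),f(y))<\alpha$, and choose $0<\eta<\min\{\epsilon/5,\beta/2\}$ small enough for Lemma \ref{fill}. Take $G$ and $r$ as in Remark \ref{setup}. Since $r$ moves points by less than $\eta$, Lemma \ref{fill} provides a surjection $s:G\to X$ moving points by less than $\beta$. Let $\varphi=f\circ s$.

Then $g=f\circ s\circ q$ is a composition of surjections, and $g\in\Int\shad_\epsilon$ by Lemma \ref{trace}. As $s\circ q$ moves points by less than $\beta+2\eta<2\beta$, we have $\rho(f,g)<\alpha$. So $\surj(X)\cap\Int\shad_\epsilon$ is open and dense in $\surj(X)$, and Baire's theorem applies as before.
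\end{proof}

Every one-dimensional locally connected continuum admits retractions onto graphs that are arbitrarily close to the identity (Theorem 4.3 of \cite{KOU}), and so is a graphite, as was pointed out in \cite{KV}. The two theorems therefore have the following known consequence.

\begin{corollary}
If $X$ is a one-dimensional locally connected continuum, for instance a dendrite or the Menger curve, then shadowing is generic in $\cont(X)$ and in $\surj(X)$.
\end{corollary}

\section{Conclusion}\label{conc}

The induction in Lemma \ref{trace} uses very little about the iterates $h^n$. It works word for word with $H_n$ in place of $h^n$, for any maps $H_n:X\to X$ such that $H_0$ is the identity and $\seq{H_n(z)}$ is a $\delta$-pseudo-orbit of $g$ for every $z$. Call such a sequence a \emph{continuous $\delta$-method} for $g$. If $\rho(f,g)<\delta/2$, then $\delta/2$-pseudo-orbits and continuous $\delta/2$-methods for $f$ are $\delta$-pseudo-orbits and continuous $\delta$-methods for $g$.

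Hence the proofs of Theorems \ref{main} and \ref{surjections} show that a generic $f$ has the following stronger property. For each $\epsilon>0$ there is $\delta>0$ such that, for every $\delta$-pseudo-orbit $\seq{x_n}$ and every continuous $\delta$-method $\seq{H_n}$ for $f$, some $z$ satisfies $d(H_n(z),x_n)<\epsilon$ for all $n$. This recovers the generic bi-shadowing proved in \cite{MS} for maps of graphoids, and gives it for surjections of graphites as well.

Our perturbations factor through a graph, so their images are locally connected. They therefore cannot be onto unless $X$ is locally connected, and a different idea is needed for the following problem, which is close to Question 4.1 of \cite{MS}.

\begin{question}
For which graphoids $X$, other than the graphites, is shadowing generic in $\surj(X)$?
\end{question}

\end{document}
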